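\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\spt}{supp}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Sharp criteria for integrable solutions]{Sharp criteria for the existence of integrable solutions to elliptic systems with linear growth and limiting strain models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study elliptic systems in $\R^d$ in which the gradient, or the symmetric gradient, of the unknown is a bounded function of the stress, with modulus of monotonicity $h$. In the asymptotically symmetric class of Beck, Bul\'i\v{c}ek, M\'alek and S\"uli, and with no Uhlenbeck structure, we prove that the Dirichlet problem always has a solution with integrable stress if and only if $\int^\infty (t\,h(t))^{(d-1)/2}\,dt=\infty$. For $h(t)\sim t^{-q}$ this replaces their range $q<1+2/d$ by the optimal range $q\le 1+2/(d-1)$. For systems with a potential on Lipschitz domains, the penalization of the Neumann condition always vanishes if and only if $\int^\infty (t\,h(t))^{d-1}\,dt=\infty$. Up to a logarithm, the latter condition is also sufficient for limiting strain models with a potential.
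\end{abstract}

\maketitle

\section{Setting of the problem}

\subsection{Introduction}
If the strain of a body is a bounded function of the stress, the energy estimate controls the stress only in $L^1$. Approximate stresses may then concentrate, and their pointwise limit may violate the equilibrium equation or the traction condition. Beck, Bul\'i\v{c}ek, M\'alek and S\"uli \cite{BBMS} recovered the equilibrium equation for constitutive laws that are either sufficiently monotone or asymptotically radial. In their theorem the traction condition holds only up to a penalization. Here we determine how much monotonicity is needed to exclude concentration, both in the interior and at the boundary.

\subsection{Formulation of the problems}
We treat two settings together. For \emph{systems}, $\X=\R^{N\times d}$ and $\E u=\nabla u$. For \emph{limiting strain models}, $N=d$, $\X=\R^{d\times d}_{sym}$ and $\E u=\varepsilon(u)=\frac12(\nabla u+\nabla u^T)$. Let $\Omega\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain, and let $\Gamma_D,\Gamma_N$ be disjoint relatively open subsets of $\partial\Omega$ with dense union. The problem is to find $u\colon\Omega\to\R^N$ and $T\colon\Omega\to\X$ with
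\begin{equation}\label{P}
-\diver T=f,\quad \E u=D(T)\ \text{ in }\Omega,\qquad u=u_0\ \text{ on }\Gamma_D,\qquad T\mathbf n=g\ \text{ on }\Gamma_N.
\end{equation}
The map $D\in C^1(\X;\X)$ has derivative $\A$, and $h\colon[0,\infty)\to(0,\infty)$ is continuous and nonincreasing. We always assume that, for some $C_0\ge0$, $C_1,C_2>0$ and all $T,B\in\X$,
\begin{gather}
D(T)\cdot T\ge C_1|T|-C_0,\qquad |D(T)|\le C_2,\tag{A1}\label{A1}\\
\A(T)B\cdot B\ge h(|T|)|B|^2.\tag{A2}\label{A2}
\end{gather}
Thus $D$ is a diffeomorphism onto a bounded open set $K$, and $0\in K$ by Brouwer's theorem. The remaining general hypotheses of \cite{BBMS} are an upper bound and asymptotic symmetry. We impose them only where stated. With $\A^s=\frac12(\A+\A^T)$ they read
\begin{equation}\tag{A3}\label{A3}
\A(T)B\cdot B\le\frac{C_2|B|^2}{1+|T|},\qquad |\A(T)-\A^s(T)|^2\le\frac{C_2\,h(|T|)}{1+|T|}.
\end{equation}
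The model case, with symmetric $\A$ and $h(t)\sim t^{-1-a}$, is
\begin{equation}\label{proto}
D(T)=(1+|T|^a)^{-1/a}\,T,\qquad a>0.
\end{equation}

\subsection{Notation and assumptions on the data}
Let $\V$ be the space of all $w\in W^{1,1}(\Omega)^N$ with $\E w\in L^\infty$ and $w=0$ on $\Gamma_D$. By Korn's inequality, $\V\subset W^{1,p}$ for all $p<\infty$. Let $C^1_{\Gamma_D}$ consist of the functions in $C^1(\overline\Omega)^N$ that vanish near $\overline{\Gamma_D}$. We suppose that each $w\in\V$ is a uniform limit of functions $w_k\in C^1_{\Gamma_D}$ with $\E w_k\rightharpoonup^*\E w$ in $L^\infty$. This is elementary for systems. For $\E=\varepsilon$ it holds whenever $\Gamma_D$ is a Lipschitz subset of $\partial\Omega$; see \cite[Lemma A.3]{BBMS} and its proof.

Put $\F(w)=\int_\Omega f\cdot w\,dx+\int_{\Gamma_N}g\cdot w\,dS$. Our assumptions on the data are the following.
\begin{itemize}
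\item[(D1)] $f\in L^1(\Omega)^N$ and $g\in L^1(\Gamma_N)^N$.
\item[(D2)] $u_0\in W^{1,1}(\Omega)^N$, and $\E u_0$ takes its values in a compact subset of $K$.
\item[(D3)] If $\Gamma_D=\emptyset$, then $u_0=0$ and $\F$ vanishes on $\ker\E$. Solutions are then normalized to be orthogonal to $\ker\E$ in $L^2$.
\end{itemize}

\subsection{Concepts of solution and earlier results}
\begin{Definition}
A pair $(u,T)$ is \emph{admissible} if $u-u_0\in\V$, $T\in L^1(\Omega;\X)$ and $\E u=D(T)$ a.e. An admissible pair is a \emph{weak solution} of \eqref{P} if $\int_\Omega T\cdot\E w\,dx=\F(w)$ for all $w\in\V$. It is a \emph{variational solution} if
\begin{equation}\label{VI}
\int_\Omega T\cdot\E(u-v)\,dx\le\F(u-v)\qquad\text{for every admissible }(v,\tilde T).
\end{equation}
\end{Definition}

Weak solutions are variational solutions, and the issue is the converse. For \eqref{proto}, weak solutions were found in \cite{BMS} for periodic data and $a<2/d$, and in \cite{BMRS} for Dirichlet data and $a<1/d$. The scalar anti-plane problem was treated in \cite{BMRW}. Theorems 2.1 and 2.2 of \cite{BBMS} assume \eqref{A1}--\eqref{A3}, $f\in L^2$, and either an asymptotic Uhlenbeck structure or
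\begin{equation}\label{old}
h(t)\ge c(1+t)^{-q}\qquad\text{with } q<1+\tfrac2d\quad(q\le2\text{ if }d=2).
\end{equation}
They provide a variational solution with $-\diver T=f$, whose traction equals $g-\tilde g$ for some distribution $\tilde g$ on $\Gamma_N$. We know of no later improvement of \eqref{old} for this problem.

There is a parallel theory for integrals $\int F(\nabla v)$ of linear growth, in which the $L^1$ field is curl-free. There \eqref{old} is still the best known range for $W^{1,1}$-regularity of vectorial minimizers that are not assumed bounded \cite{BGS}. Gmeineder \cite{Gm} recently constructed planar minimizers with jumps for every $q>3$. For scalar radial integrands, $\int^\infty tF''(t)\,dt=\infty$ characterizes solvability of the Dirichlet problem on all regular domains \cite{BBM}.

For $N=1$ and $a=2$, \eqref{proto} gives the Born--Infeld equation. De~Filippis and Mingione \cite{DM} prove sharp results on its light segments. In particular they show that local integrability of $(1-|\nabla u|^2)^{-(d-1)/2}$ excludes such segments. The exponent $(d-1)/2$ below has the same geometric origin, although our proof does not use segments.

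\section{Statement of the main results}

For $\kappa\in\{1,2\}$ consider the condition
\begin{equation}\tag{H$_\kappa$}
\int_1^\infty\big(t\,h(t)\big)^{\frac{d-1}{\kappa}}\,dt=\infty .
\end{equation}
For $h(t)\sim t^{-q}$ it means $q\le1+\kappa/(d-1)$.

\begin{Theorem}\label{T1}
In either setting, assume \eqref{A1}, \eqref{A2} and {\rm(D1)--(D3)}. Then there is exactly one variational solution $(u,T)$. Suppose moreover that
\begin{itemize}
\item[(i)] \eqref{A3} and {\rm(H$_2$)} hold and $f\in L^2_{loc}(\Omega)^N$, or
\item[(ii)] {\rm(H$_1$)} holds.
\end{itemize}
Then there is a finite $\X$-valued measure $T^s$, concentrated on $\partial\Omega\setminus\overline{\Gamma_D}$, such that
\begin{equation}\label{main}
\int_\Omega T\cdot\E w\,dx+\int\E w\cdot dT^s=\F(w)\qquad\text{for all }w\in C^1_{\Gamma_D}.
\end{equation}
In particular $-\diver T=f$ in $\Omega$, and $(u,T)$ is a weak solution if $\Gamma_N=\emptyset$.
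\end{Theorem}

The second term in \eqref{main} is the penalization $\tilde g$ of \cite{BBMS}. The next theorem removes it.

\begin{Theorem}\label{T2}
Assume \eqref{A1}, \eqref{A2} and {\rm(D1)--(D3)}, and let $\A$ be symmetric. For systems assume {\rm(H$_1$)}. For limiting strain models assume
\begin{equation}\label{Hlog}
\int_2^\infty\Big(\frac{t\,h(t)}{\log t}\Big)^{d-1}dt=\infty .
\end{equation}
Then \eqref{P} has a unique weak solution.
\end{Theorem}

Neither (H$_2$) in Theorem \ref{T1} nor (H$_1$) in Theorem \ref{T2} can be weakened at all.

\begin{Theorem}\label{T3}
Let $d\ge2$, $N\ge2$, and let $h$ be positive, continuous and nonincreasing.
\begin{itemize}
\item[(a)] Suppose that {\rm(H$_2$)} fails. In either setting there are a map $D\in C^\infty$ with symmetric $\A$ satisfying \eqref{A1}--\eqref{A3} with this $h$, a bounded convex domain $\Omega$, and $u_0\in C^\infty(\overline\Omega)^N$ satisfying {\rm(D2)}, such that \eqref{P} with $\Gamma_N=\emptyset$ and $f=0$ has no weak solution.
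\item[(b)] Suppose that {\rm(H$_1$)} fails. For systems there are such $D,\Omega,u_0$ and a mixed problem with $f=0$, $g=0$ that has no weak solution, although its variational solution satisfies $\diver T=0$ in $\Omega$.
\end{itemize}
\end{Theorem}

Thus \eqref{old} improves from $q\le2$ to $q\le3$ in the plane and from $q<5/3$ to $q\le2$ in space. Beyond these values some further hypothesis, such as the Uhlenbeck structure of \cite{BBMS}, is indispensable. For the limiting strain model \eqref{proto}, the traction is attained on every Lipschitz domain if $a<1/(d-1)$, and also if $d=2$, $a=1$.

Three questions are left open: the sharpness of the criteria for $N=1$, the sharpness of \eqref{Hlog}, and whether asymptotic symmetry is needed in Theorem \ref{T1}(i).

The existence proofs use finite differences in place of the weighted bounds for $\nabla T$ in \cite{BBMS}. Finite differences couple a concentration of stress to the regular part of the stress nearby, and force the latter to be too large to be integrable. Section \ref{Suni} treats uniqueness, Section \ref{Sex} proves Theorems \ref{T1} and \ref{T2}, and Section \ref{Snon} proves Theorem \ref{T3}. Two auxiliary lemmas are in the Appendix.

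\section{Uniqueness}\label{Suni}

For $T\ne T'$ in $\X$ let $L=|T-T'|$ and $\xi=(T-T')/L$, and put
\begin{align*}
M(T,T')&=(T-T')\cdot(D(T)-D(T'))=L\int_0^L\A(T'+t\xi)\xi\cdot\xi\,dt,\\
\beta(T,T')&=\int_0^L(L-t)\,\A(T'+t\xi)\xi\cdot\xi\,dt .
\end{align*}
Both are set to zero for $T=T'$. By \eqref{A2} we have $M\ge\beta>0$ for $T\neq T'$. Integrating only over $t<\lambda$ gives
\begin{equation}\label{far}
\beta(T,T')\ge\tfrac12|T|\,\lambda h(2\lambda)\qquad\text{if }|T'|\le\lambda\text{ and }|T|\ge4\lambda .
\end{equation}
Also $h(|T|)|T|^2\le M(T,0)\le2C_2|T|$, so $t\,h(t)$ is bounded.

Uniqueness follows as in \cite{BBMS}. Given two variational solutions, insert each into \eqref{VI} for the other and add. This gives $\int_\Omega M(T_1,T_2)\,dx\le0$. Hence $T_1=T_2$ and $\E u_1=\E u_2$, and so $u_1=u_2$.

\section{Existence}\label{Sex}

\subsection{Approximation and first a priori estimates}
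For $j\in\mathbb N$ the map $T\mapsto D(T)+j^{-1}|T|^{\frac1d-1}T$ is a homeomorphism of $\X$. Its inverse is monotone, has growth of order $d$, and is coercive of order $d+1$. By Korn's inequality and the Browder--Minty theorem there are $u^j\in W^{1,d+1}(\Omega)^N$ and $T^j\in L^{1+1/d}(\Omega;\X)$ with $u^j=u_0$ on $\Gamma_D$ and
\begin{equation}\label{app}
\E u^j=D(T^j)+P^j,\qquad P^j=j^{-1}|T^j|^{\frac1d-1}T^j,\qquad \int_\Omega T^j\cdot\E w\,dx=\F(w)
\end{equation}
for all $w\in W^{1,d+1}(\Omega)^N\subset C(\overline\Omega)^N$ vanishing on $\Gamma_D$.

By (D2), $\E u_0=D(T_0)$ with $T_0$ bounded. So \eqref{far} gives $(D(T)-\E u_0)\cdot T\ge c|T|-C$ for all $T\in\X$. Taking $w=u^j-u_0$ we obtain
\[
c\|T^j\|_1+\int_\Omega P^j\cdot T^j\,dx\le C+C\|u^j-u_0\|_\infty\le C+C\|P^j\|_{d+1}.
\]
Since $\int P^j\cdot T^j=j^d\|P^j\|_{d+1}^{d+1}$, it follows that
\begin{equation}\label{apr}
\|T^j\|_1\le C,\qquad P^j\to0\ \text{ in }L^{d+1}.
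\end{equation}

\subsection{Uniform interior estimates for finite differences}
Fix $\eta\in C_c^\infty(\Omega)$ with $0\le\eta\le1$, and let $0<r<\operatorname{dist}(\spt\eta,\partial\Omega)$. We use the probability density
\[
J_r(z)=\frac{\mathbf 1_{B_r}(z)}{|\mathbb S^{d-1}|\,r\,|z|^{d-1}}\in L^{1+1/d}(\R^d)
\]
and the symmetric measure $dm=J_r(x-x')\,dx\,dx'$ on $\Omega\times\Omega$. In this subsection $T,D,\eta$ stand for $T^j(x),D(T^j(x)),\eta(x)$, and a prime denotes evaluation at $x'$. Constants are independent of $j$ and $r$, and $o(1)$ refers to $j\to\infty$ with $r$ fixed.

\begin{Lemma}\label{Ldiff}
Let $Q_j(r)=\iint\eta\eta'M(T,T')\,dm$. Then $\limsup_jQ_j(r)\le Cr$. If \eqref{A3} holds and $f\in L^2_{loc}$, then $\limsup_jQ_j(r)\le Cr^2$.
\end{Lemma}

\begin{proof}
Let $G_r$ be the radial function that vanishes outside $B_r$ and has
\[
\nabla G_r(z)=-\frac{z}{|\mathbb S^{d-1}|\,|z|^d}\Big(1-\frac{|z|}r\Big)_+ .
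\]
Then $\Delta G_r=J_r-\delta_0$, $|\nabla G_r|\le rJ_r$ and $\int\nabla G_r=0$. Put $v^j=u^j-J_r*u^j=-G_r*\Delta u^j$. We have
\[
\Delta u=\diver\nabla u,\qquad\text{and, if }N=d,\qquad \Delta u=\diver\big(2\varepsilon(u)-\operatorname{tr}\varepsilon(u)\,I\big).
\]
So in both settings $v^j$ is a linear combination of convolutions of $\nabla G_r$ with $\E u^j$. By \eqref{apr}, $J_r*|P^j|\to0$ uniformly. As $\nabla G_r$ has mean zero, we get, uniformly on $\spt\eta$,
\begin{equation}\label{v}
|v^j(x)|\le Cr\int J_r(x-x')\,|D-D'|\,dx'+o(1).
\end{equation}
Take $w=\eta^2v^j$ in \eqref{app}. Using $T^j\cdot P^j\ge0$, \eqref{apr} and \eqref{v}, we find
\[
\iint\eta^2\,T\cdot(D-D')\,dm\le Cr\iint\eta\,(|T|+|f(x)|)\,|D-D'|\,dm+o(1).
\]
On the left write $\eta^2=\eta\eta'+\eta(\eta-\eta')$. By symmetry the first part contributes $\frac12Q_j$, and in the second $|\eta-\eta'|\le Cr$. Hence
\begin{equation}\label{Q}
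Q_j\le Cr\iint\eta\,(|T|+|f(x)|)\,|D-D'|\,dm+o(1).
\end{equation}
The first claim follows because $D$ is bounded.

Under \eqref{A3}, Lemma \ref{Lco} gives $(1+|T|)|D-D'|^2\le CM(T,T')$. Insert $\eta\le\sqrt{\eta\eta'}+Cr$ into \eqref{Q} and use the Cauchy--Schwarz inequality:
\[
Q_j\le Cr\Big(\int_{\spt\eta}|T^j|+|f|^2\,dx\Big)^{1/2}Q_j^{1/2}+Cr^2+o(1).
\]
Since $Q_j$ is finite, the second claim follows.
\end{proof}

\subsection{Pointwise convergence and the limit $j\to\infty$}
We use the auxiliary functions of \cite{BBMS},
\[
\tilde h(t)=\int_t^\infty \frac{h(s)}{(1+s)^{2}}\,ds,\qquad \Psi(T)=\tilde h(|T|)\,(1,T).
\]
The map $\Psi$ is bounded and $|\nabla\Psi(T)|\le Ch(|T|)$, so $|\Psi(T)-\Psi(T')|^2\le CM(T,T')$. By Lemma \ref{Ldiff}, for $\Omega'\Subset\Omega$ and small $r$,
\[
\limsup_j\|\Psi(T^j)-J_r*\Psi(T^j)\|_{L^2(\Omega')}^2\le Cr .
\]
For fixed $r$ the functions $J_r*\Psi(T^j)$ are bounded and equicontinuous. Hence $\Psi(T^j)$ is relatively compact in $L^2_{loc}$, and along a subsequence it converges a.e. By Fatou's lemma $\liminf_j|T^j|<\infty$ a.e., so the limit of $\tilde h(|T^j|)$ is positive a.e. Consequently $T^j\to T$ a.e.\ for some $T\in L^1(\Omega;\X)$.

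Now $\E u^j\to D(T)$ in $L^{d+1}$. Thus $u^j\to u$ in $W^{1,d+1}$ and uniformly, and $(u,T)$ is admissible. For an admissible $(v,\tilde T)$, the choice $w=u^j-v$ in \eqref{app} gives
\[
\int_\Omega M(T^j,\tilde T)\,dx+\int_\Omega\tilde T\cdot(D(T^j)-D(\tilde T))\,dx\le\F(u^j-v).
\]
Fatou's lemma and dominated convergence yield \eqref{VI}. So $(u,T)$ is the variational solution.

Along a further subsequence $T^j\rightharpoonup^*\overline T$ as measures on $\overline\Omega$. Define $T^s=\overline T-T\,dx$. Then \eqref{main} holds. Since \eqref{main} does not see the part of $T^s$ on $\overline{\Gamma_D}$, it remains to study $T^s$ away from that set.

\subsection{A concentration forces large level sets}
\begin{Lemma}\label{Lconc}
Let $U$ be an open ball with $U\cap\overline{\Gamma_D}=\emptyset$ and $|T^s|(U)>0$. Let $A\subset B_1$ be an open ball such that $(U\cap\Omega)+rA\subset\Omega$ for small $r$, and put
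\[
I(r)=\limsup_j\frac1{|rA|}\int_{U\cap\Omega}\int_{rA}\beta\big(T^j(x),T^j(x+z)\big)\,dz\,dx .
\]
There is $c_0>0$ such that, for $0<r<c_0$ and $\lambda>0$,
\[
I(r)\le c_0\,\lambda h(2\lambda)\quad\Longrightarrow\quad|\{|T|\ge\lambda\}|\ge c_0\,r^{d-1}.
\]
\end{Lemma}

\begin{proof}
We first check the known fact (cf.\ \cite{Sil}) that $|\overline T|$ vanishes on $\mathcal H^1$-null subsets of $U$. For $\phi\in C_c^\infty(U)$ and $\psi\in C_c^\infty(\R)$, use $w=\phi(x)\psi(x_i)e_l$ in \eqref{main}. This gives
\[
\Big|\int\psi'(x_i)\,\phi\,d\overline T_{li}\Big|\le C_\phi\|\psi\|_\infty .
\]
So the image of $\phi\overline T_{li}$ under $x\mapsto x_i$ has a density of bounded variation. As $\phi$ is arbitrary, $|\overline T_{li}|(U\cap\{x_i\in Z\})=0$ for every null set $Z\subset\R$. Projections of $\mathcal H^1$-null sets are null, which proves the fact. It then also holds for $|T^s|$.

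The set where $\limsup_{r\to0}r^{-1}|T^s|(B_r(x))=\infty$ is $\mathcal H^1$-null \cite[Theorem 2.56]{AFP}. We can therefore restrict $|T^s|$ to a compact subset of $U$ and obtain a measure $\sigma$ of mass $m_0>0$ with
\begin{equation}\label{frost}
\sigma(B_r(y))\le Cr\qquad\text{for all }y\in\R^d,\ r>0.
\end{equation}

Fix $r$ and $\lambda$. Let $\theta(x)$ be the proportion of $x+rA$ occupied by $\{|T|<\lambda\}$. Let $\theta_j(x)$ be the proportion occupied by $\{|T|<\lambda,\ |T^j|<\lambda\}$. Then $\theta$ is continuous, and $\theta_j\to\theta$ uniformly because $T^j\to T$ a.e. For all but countably many $\Lambda\ge4\lambda$, dominated convergence gives
\[
T^j\mathbf 1_{\{|T^j|>\Lambda\}}\rightharpoonup^*T^s+T\mathbf 1_{\{|T|>\Lambda\}}.
\]
By \eqref{far} and lower semicontinuity,
\[
\frac{2I(r)}{\lambda h(2\lambda)}\ge\liminf_j\int_{U\cap\{|T^j|>\Lambda\}}\theta_j|T^j|\,dx\ge\int\theta\,d\sigma-\int_{\{|T|>\Lambda\}}|T|\,dx .
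\]
Let $\Lambda\to\infty$. If $I(r)\le\frac14m_0\lambda h(2\lambda)$, we get $\int\theta\,d\sigma\le m_0/2$. Fubini's theorem and \eqref{frost} then give
\[
\frac{m_0}2\le\int(1-\theta)\,d\sigma\le\frac1{|rA|}\int_{\{|T|\ge\lambda\}}\sigma(B_r(y))\,dy\le Cr^{1-d}\,|\{|T|\ge\lambda\}|.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{T1}}\label{SS1}
Let $\kappa=2$ in case (i) and $\kappa=1$ in case (ii). Suppose that $|T^s|(U)>0$ for a ball $U\Subset\Omega$. Take $A=B_1$ and $\eta=1$ near $\overline U$. Since $\beta\le M$ and $J_r\ge cr^{-d}$ on $B_r$, Lemma \ref{Ldiff} gives $I(r)\le Cr^\kappa$ for small $r$. As $\lambda h(2\lambda)$ is bounded, Lemma \ref{Lconc} applies for every $\lambda$ with $r=c(\lambda h(2\lambda))^{1/\kappa}$ and a small fixed $c$. Therefore
\[
\|T\|_1=\int_0^\infty|\{|T|\ge\lambda\}|\,d\lambda\ge c\int_0^\infty\big(\lambda h(2\lambda)\big)^{\frac{d-1}\kappa}d\lambda=\infty,
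\]
a contradiction. So $|T^s|(\Omega)=0$. The last assertion of the theorem follows from the density of $C^1_{\Gamma_D}$ in $\V$. \qed

\subsection{Estimates at the Neumann boundary and proof of Theorem \ref{T2}}
Since \eqref{Hlog} implies (H$_1$), we already know that $|T^s|(\Omega)=0$. By density it suffices to show that $T^s$ vanishes near each $x_0\in\partial\Omega\setminus\overline{\Gamma_D}$. We use inward translations, in the spirit of Savar\'e \cite{Sav}.

As $\A$ is symmetric, $D=\nabla F$ with $F$ convex and $F(0)=0$. By Taylor's formula, $\beta(T,T')=F(T)-F(T')-D(T')\cdot(T-T')$. Put $\Xi(T)=T\cdot D(T)-F(T)$. Then $0\le\Xi(T)\le2C_2|T|$ and
\begin{equation}\label{breg}
T\cdot(D(T)-D(T'))=\beta(T,T')+\Xi(T)-\Xi(T').
\end{equation}

Since $\Omega$ is Lipschitz, there are balls $U\Subset U'$ centered at $x_0$ and disjoint from $\overline{\Gamma_D}$, and a ball $A\subset B_1$, with $(U'\cap\Omega)+rA\subset\Omega$ for $r<r_0$. Let $0\le\eta\in C_c^\infty(U')$ equal $1$ on $U$. Write $\bar v(x)$ for the mean of $v$ over $x+rA$, and take $w=\eta(u^j-\overline{u^j})$ in \eqref{app}. We have $T^j\cdot P^j\ge0$, and $\overline{P^j}\to0$ uniformly. Hence
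\[
\limsup_j\int_\Omega\eta\,T^j\cdot\big(D(T^j)-\overline{D(T^j)}\big)\,dx\le C\sup_{U'\cap\Omega}|u-\bar u| .
\]
For $z\in rA$, a change of variables and $\Xi\ge0$ give
\[
\int_\Omega\eta(x)\big(\Xi(T^j(x))-\Xi(T^j(x+z))\big)\,dx\ge\int_\Omega(\eta(x)-\eta(x-z))\,\Xi(T^j(x))\,dx\ge-Cr .
\]
By \eqref{breg} we conclude that $I(r)\le Cr+C\sup_{U'\cap\Omega}|u-\bar u|$.

For systems $u$ is Lipschitz, so $I(r)\le Cr$. The argument of Subsection \ref{SS1} then gives $|T^s|(U)=0$.

For limiting strain models, apply Lemma \ref{Llog} on the convex sets $x+\bigcup_{0<r<r_0}rA$. This yields $I(r)\le Cr\log(1/r)$. Suppose that $|T^s|(U)>0$. If $\lambda$ is large and $\lambda h(2\lambda)\ge\lambda^{-2}$, then $r=c\lambda h(2\lambda)/\log\lambda$ satisfies $\log(1/r)\le4\log\lambda$. For small fixed $c$, Lemma \ref{Lconc} thus gives
\[
|\{|T|\ge\lambda\}|\ge c'\big(\lambda h(2\lambda)/\log\lambda\big)^{d-1}.
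\]
For the other large $\lambda$ the right-hand side is at most $c'\lambda^{-2}$. So \eqref{Hlog} contradicts $T\in L^1$. \qed

\section{Nonexistence}\label{Snon}

We prove Theorem \ref{T3}, with $\kappa=2$ in part (a) and $\kappa=1$ in part (b). Put $n=d-1$, so that $\int_1^\infty(th(t))^{n/\kappa}dt<\infty$. As in the constructions of singular minimizers in \cite{SY,MS}, we choose the solution first and the integrand afterwards. The stress will consist of an integrable part and a string under tension, which exert forces on each other.

\subsection{The profile of the stress}
Let $\alpha=\frac n\kappa-\frac14>0$, $\omega(t)=t^{-\alpha}(1+t)^{-1}$ and $b_i=2^ih(2^i)$. Since $h$ is monotone, $\sum_i2^ib_i^{n/\kappa}<\infty$. Define
\[
\rho(t)=\sum_{i\ge0}2^i\omega(t/b_i),\qquad t>0 .
\]
We have $\omega(t)\le t^{-n/\kappa}$ and $\int_0^\infty\omega(t)t^{n/\kappa-1}dt<\infty$. Term by term we see that $\rho$ is smooth, that $Y\mapsto\rho(|Y|^\kappa)$ belongs to $L^1(\R^n)$, and that, for $t\le1$,
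\begin{equation}\label{rho}
ct^{-\alpha}\le\rho(t)\le Ct^{-n/\kappa},\qquad-t\rho'(t)\ge\alpha\rho(t),\qquad t^l|\rho^{(l)}(t)|\le C_l\,\rho(t).
\end{equation}
In particular $\rho(t/2)\le C\rho(t)$. Moreover, for each $L>0$,
\begin{equation}\label{rhoh}
\lambda\ge1,\quad\rho(t)\le L\lambda\qquad\Longrightarrow\qquad\lambda h(\lambda)\le C_L\,t .
\end{equation}
Indeed, if $2^i\le\lambda<2^{i+1}$, then $\omega(t/b_i)\le2L$, and so $\lambda h(\lambda)\le2b_i\le C_Lt$.

\subsection{The displacement}
Write $x=(s,y)\in\R\times\R^n$, let $e$ be the first unit vector of $\R^n$, and let $e_s=(1,0)\in\R^d$. For a curve $\gamma$ specified below put
\[
Y=\frac{y-\gamma(s)}s,\qquad V=\gamma'(s)+Y,\qquad\tau=(1,V),\qquad\Sigma=\{Y=0\}.
\]
We work near $x_0=(1,\gamma(1))$ and use $(s,Y)$ as coordinates. One checks that
\begin{equation}\label{tau}
\tau\cdot\nabla Y=0,\qquad\diver(s^{-n}\tau)=0,\qquad\tau\cdot\nabla V=\gamma'' .
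\end{equation}
If $\kappa=2$, let $\W=\R^d$ and $\vartheta=\frac12|Y|^2$. If $\kappa=1$, let $\W=\{(s,y):|y|<2y_1\}$ and $\vartheta=Y_1$. We construct smooth $u$ and $\nu$ such that $E=\E u$ satisfies
\begin{equation}\label{key}
\nu\cdot dE=-d\vartheta,\qquad\text{the quadratic form $d\nu\cdot dE$ is positive definite at }x_0 .
\end{equation}
With a smooth scalar function $\pi$, and with $I_y$ the identity in the $y$-block, we take
\[
\nu=s^{-n}(1,\pi,0,\dots,0)\otimes\tau\quad\text{for systems},\qquad\nu=s^{-n}(\tau\otimes\tau+\pi I_y)\quad\text{for }\E=\varepsilon .
\]
Let $k(s)=1+(1-s^n)/n$, so that $k(1)=1$ and $sk'=-s^n$. In Cases I--III the $dY$-components of the identity in \eqref{key} hold for every $\pi$, and its $ds$-component defines $\pi$.

\smallskip\noindent\emph{Case I: systems, $\kappa=2$.} Take $\gamma=0$ and $u=(U,s^2/2,0,\dots,0)$ with $U=-\frac16(s-1)^3+\frac12sk|Y|^2$. Then
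\[
\nabla U=\big(-\tfrac12(s-1)^2+\tfrac12(sk'-k)|Y|^2,\ kY\big),\qquad s^n\nu\cdot dE=\tau\cdot d\nabla U+\pi\,ds .
\]
The $dY$-part is $sk'\,Y\cdot dY$, as required. We find $\pi=s-1+O(|Y|^2)$, and $d\nu\cdot dE=|dY|^2+ds^2$ at $x_0$.

\smallskip\noindent\emph{Case II: systems, $\kappa=1$.} Take $\gamma=0$ and $u$ of the same form, with $U=-\frac{n^2+1}6(s-1)^3+skY_1+\frac12s|Y|^2$. Then
\[
\nabla U=\big(-\tfrac{n^2+1}2(s-1)^2-s^nY_1-\tfrac12|Y|^2,\ ke+Y\big).
\]
The $dY$-part of $\tau\cdot d\nabla U$ is $-s^n\,dY_1$, and $\pi=(n^2+1)(s-1)+(n+1)s^{n-1}Y_1$. At $x_0$ we get $d\nu\cdot dE=|dY+ne\,ds|^2+ds^2$.

\smallskip\noindent\emph{Case III: $\E=\varepsilon$, $d\ge3$, $\kappa=2$.} Take $\gamma=\frac12(s-1)^2e$ and
\[
u=\big(\phi(s)+\tfrac12sk|Y|^2-\tfrac12|y|^2,\ sy+(s-1)^2e\big),\qquad\phi''=1-s^2 .
\]
The blocks of $E$ are
\[
E_{ss}=\phi'+\tfrac12(sk'-k)|Y|^2-k(s-1)Y_1,\qquad2E_{sy}=kY+2(s-1)e,\qquad E_{yy}=sI_y .
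\]
Here $s^n\nu\cdot dE=dE_{ss}+2V\cdot dE_{sy}+(|V|^2+n\pi)\,ds$, whose $dY$-part is $sk'\,Y\cdot dY$. We find $n\pi=(k-2s)Y_1+O(|Y|^2)$. At $x_0$,
\[
d\nu\cdot dE=(dY+e\,ds)\cdot(dY+2e\,ds)-dY_1\,ds=|dY+e\,ds|^2+ds^2 .
\]

\smallskip\noindent\emph{Case IV: $\E=\varepsilon$, $d=2$, $\kappa=2$.} Take $\gamma=s^2/2$, so that $V=s+Y$. Let $\pi=-sY$ and
\[
E_{ss}=\tfrac23Y^3+(s-2)V^2,\qquad2E_{sy}=2VY-Y^2+4V-\tfrac32V^2,\qquad E_{yy}=-Y .
\]
In the variables $(s,y)$ we have $\partial_yE_{ss}-2\partial_sE_{sy}=y^2s^{-3}+\frac{15}4s-4$ and $\partial_s^2E_{yy}=-2ys^{-3}$. So Saint-Venant's compatibility condition holds, and $E=\varepsilon(u)$ for a smooth $u$. Further,
\[
dE_{ss}+2V\,dE_{sy}+V^2dE_{yy}=-2sY\,dY .
\]
Hence $\nu\cdot dE=-Y\,dY$, and $d\nu\cdot dE=dV^2+dY^2$ at $x_0$.

\subsection{The stress}
Let $\varrho=\rho(\vartheta)$ in $\W$ and $\varrho=0$ elsewhere. This is a locally integrable function of $Y$ alone. Let $\mu$ be the Dirac mass in $Y$, that is, $\int\psi\,d\mu=\int\psi(s,\gamma(s))s^n\,ds$. By \eqref{tau}, the field $(\varrho+\mu)s^{-n}\tau$ is divergence-free. Therefore
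\begin{equation}\label{src}
\diver\big((\varrho+\mu)\nu\big)=
\begin{cases}
s^{-n}(\varrho+\mu)\,(0,\tau\cdot\nabla\pi,0,\dots,0)&\text{in Cases I, II},\\
s^{-n}\big(0,\ (\varrho+\mu)e+\nabla_y(\pi\varrho)\big)&\text{in Cases III, IV}.
\end{cases}
\end{equation}
In the second line we used that $\pi=0$ on $\Sigma$, so that $\pi\mu=0$ and $\pi\varrho\in W^{1,1}$. The nonzero entries of \eqref{src} have the form $s^{-1}(p_1(s)\mu+p_2(s,Y))$. Here $p_1$ is smooth, and $|\partial_s^l\nabla_Y^ip_2|\le C_{il}\,\varrho\,|Y|^{-i}$ in $\W$ by \eqref{rho}.

We cancel \eqref{src} by a field $S$ with values in a subspace $\Y\subset\X$.
\begin{itemize}
\item In Cases I and II, $\Y\cong\R^n$ consists of the matrices whose second row is $(0,\xi)$ and whose other rows vanish.
\item In Case III, $\Y$ consists of the trace-free symmetric matrices supported in the $y$-block.
\item In Case IV, $\Y=\R I_y\cong\R$.
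\end{itemize}
Note that $E\perp\Y$ in Cases I--III. For each $s$ we must solve $\diver_YS=-p_1\delta_0-p_2$ near $Y=0$. In Cases I, II and IV take
\begin{equation}\label{Srad}
S=-\mathbf 1_\W\,Y\Big(\frac{p_1(s)}{c_\W|Y|^n}+\int_0^1p_2(s,tY)\,t^{n-1}dt\Big),
\end{equation}
where $c_\W$ is the $\mathcal H^{n-1}$-measure of the set of unit vectors $y$ with $(1,y)\in\W$.

In Case III we use the Bowen--York kernel \cite{BY},
\[
\mathcal K(Y)p=|Y|^{-n}\Big(p\otimes Y+Y\otimes p-(p\cdot Y)I_y+(n-2)(p\cdot Y)\frac{Y\otimes Y}{|Y|^2}\Big)\in\Y .
\]
It is divergence-free for $Y\ne0$, and its flux through spheres is $c_np$ with $c_n=\frac{2(n-1)}n|\mathbb S^{n-1}|>0$. We cut off $p_2$ outside a neighborhood of $Y=0$ and take $S=-c_n^{-1}\mathcal K*(p_1\delta_0+p_2)$.

In all cases $S$ is smooth in $\W\setminus\Sigma$ and satisfies there
\begin{equation}\label{Sb}
|\nabla^iS|\le C_i|Y|^{1-n-i}.
\end{equation}
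For \eqref{Srad} this follows by differentiating under the integral. For the convolution, split the source smoothly into a part supported in $B_{|Y|/2}(Y)$ and a part vanishing in $B_{|Y|/4}(Y)$. In the first, differentiate the source and use $\varrho\le C|Y|^{-n}$. In the second, let the $Y$-derivatives fall on $\mathcal K$ and use that the source and its $s$-derivatives have bounded mass.

In Case II, formula \eqref{Srad} without the indicator functions makes sense for $|Y|<3Y_1$. An angular cut-off then extends $S|_\W$ smoothly to $\{Y\ne0\}$, preserving \eqref{Sb}. This extension is used only in the definition of $R$ below.

We have obtained an integrable field $T$, vanishing outside $\W$, with
\begin{equation}\label{eq}
T=\varrho\,\nu+S,\qquad\diver(T+\nu\mu)=0\quad\text{near }x_0 .
\end{equation}

\subsection{The constitutive law}
We construct a convex function $F^*$ with $T=\nabla F^*(E)$.

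\smallskip\noindent\emph{Step 1: a concave function.} By \eqref{key}, $E$ is an immersion at $x_0$. So it has a smooth left inverse $X$, defined near $E_0=E(x_0)$ in $\X$. Put $Z(B)=B-E(X(B))$ and
\[
\delta(B)=\vartheta(X(B))-\nu(X(B))\cdot Z(B)-\Lambda|Z(B)|^2 .
\]
The identity in \eqref{key} gives
\begin{equation}\label{del}
\delta(E(x))=\vartheta(x),\qquad\nabla\delta(E(x))=-\nu(x).
\end{equation}
Hence $\nabla^2\delta(E_0)$ equals $-d\nu\cdot dE<0$ on the range of $dE(x_0)$. This range is exactly the kernel of the nonnegative form $\nabla^2|Z|^2(E_0)$. We fix $\Lambda$ so large that $\nabla^2\delta\le-c<0$ near $E_0$.

Let $z\colon\X\to\Y$ be the orthogonal projection in Cases I--III, and let $z=0$ in Case IV. Thus $z(E)=0$ in all cases. Let $\delta_1,\dots,\delta_m$ list the functions $\delta\pm z_l$, where $z_l$ are the coordinates of $z$ in an orthonormal basis. For a small $r_1>0$ put $\delta_{m+1}(B)=r_1^2-|B-E_0|^2$ and
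\[
\underline\delta=\min_{i\le m+1}\delta_i,\qquad K=\{B:|B-E_0|<r_1,\ \underline\delta(B)>0\}.
\]
The set $K$ is open, bounded and convex. It contains $E(x)$ for $x\in\overline\W\setminus\Sigma$ near $x_0$. On $K$ we have $\underline\delta\le\delta\le Cr_1$, and $\delta_i\le2\delta$ for $i\le m$.

\smallskip\noindent\emph{Step 2: the term producing $\varrho\nu$.} Let $\Phi'=-\rho$ and $G=\frac1m\sum_{i\le m}\Phi(\delta_i)$. By \eqref{del}, $\nabla G(E)=\varrho\nu$ in $\W\setminus\Sigma$. Put
\[
\|\xi\|_B^2=|\xi|^2+\frac{|\nabla\delta(B)\cdot\xi|^2+|z(\xi)|^2}{\delta(B)} .
\]
From \eqref{rho} we obtain on $K$, with $c$ independent of $r_1$,
\begin{equation}\label{G}
\partial_\xi^2G=\frac1m\sum_{i\le m}\big(-\rho'(\delta_i)(\partial_\xi\delta_i)^2-\rho(\delta_i)\,\partial_\xi^2\delta\big)\ge c\rho(\delta)\|\xi\|_B^2+c\max_{i\le m}\rho(\delta_i)|\xi|^2 .
\end{equation}

\smallskip\noindent\emph{Step 3: the term producing $S$.} We find $R\in C^\infty(K)$ with $\nabla R(E)=S$ in $\W\setminus\Sigma$ and, with $C$ independent of $r_1$,
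\begin{equation}\label{R}
|\nabla R|\le C\delta^{\frac14-\alpha},\qquad-C\delta^{\frac14-\alpha}\|\xi\|_B^2\le\partial_\xi^2R\le C\delta^{-\frac34-\alpha}|\xi|^2 .
\end{equation}

In Cases I--III let $\ell=\delta^{1/\kappa}$, let $\zeta\in C_c^\infty(0,\infty)$ equal $1$ near $[1,2]$, and put
\[
R=z\cdot S(X)\ \zeta\Big(\frac{|Y(X)|}\ell\Big)\,\zeta\Big(1+\frac{|z|^2}{\ell^2\delta}\Big).
\]
At $B=E(x)$ we have $z=0$ and both cut-offs equal $1$, so $\nabla R=S(x)$. Regard $R$ as a function of $(X,\delta,z)$. By \eqref{Sb} it is bounded by $C\ell^{2-n}\delta^{1/2}$. Each derivative in $X$, $\delta$ or $z$ costs a factor $\ell^{-1}$, $\delta^{-1}$ or $\ell^{-1}\delta^{-1/2}$, respectively. Since $\ell\le\delta^{1/2}$, the chain rule gives
\[
|\nabla R|\le C\ell^{-n}\delta^{1/2},\qquad |\partial_\xi^2R|\le C\ell^{-n}\delta^{1/2}\|\xi\|_B^2 .
\]
As $\ell^{-n}\delta^{1/2}=\delta^{1/4-\alpha}$, this proves \eqref{R}.

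In Case IV we have $\alpha=\frac14$, $p_1=1$ and $p_2=-Y^2\rho'(Y^2/2)\ge0$. Thus $S=-\operatorname{sign}(Y)\,\psi'(|Y|)I_y$, where $\psi'(t)=\frac12+\int_0^tp_2$ is bounded and $0\le\psi''(t)\le C/t$. Let $\chi>0$ be smooth and convex with $\chi(t)=|t|$ for $|t|\ge1$, and put
\[
R=\psi\big(\delta\,\chi(B_{yy}/\delta)\big).
\]
This is a convex function of $(B_{yy},\delta)$, with bounded gradient and with Hessian at most $C/\delta$. So \eqref{R} holds. Near $B=E(x)$ we have $|B_{yy}|>\delta$, hence $R=\psi(|B_{yy}|)$ and $\nabla R(E)=S$.

\smallskip\noindent\emph{Step 4: the potential.} Since $\rho(\delta)\ge c\delta^{-\alpha}$, \eqref{G} and \eqref{R} let us fix $r_1$ so small that $\nabla^2(G+R)\ge\frac12\nabla^2G$ on $K$. Let $\Phi_0'=-\rho\,\zeta_0$, where $\zeta_0$ is smooth and nonincreasing, equals $1$ near $0$, and vanishes on $[r_1^2/2,\infty)$. Define
\[
F^*=G+R+\Phi_0(\delta_{m+1}).
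\]
Then $\nabla F^*(E)=T$ in $\W\setminus\Sigma$ near $x_0$. We claim that, on $K$,
\begin{equation}\label{F}
c\rho(\underline\delta)|\xi|^2\le\partial_\xi^2F^*\le C\frac{\rho(\underline\delta)}{\underline\delta}|\xi|^2,\qquad c\rho(\underline\delta)\le1+|\nabla F^*|\le C\rho(\underline\delta).
\end{equation}
All of these except the lower bound for the gradient follow directly from \eqref{rho}, \eqref{G} and \eqref{R}. For that bound fix $E_1\in K$. By concavity,
\[
\nabla[\Phi(\delta_i)](B)\cdot(B-E_1)\ge\rho(\delta_i(B))\,\big(\delta_i(E_1)-\delta_i(B)\big),
\]
and likewise for $\Phi_0$. Each right-hand side is bounded below. When $\underline\delta(B)$ is small, the one with $\delta_i(B)=\underline\delta(B)$ is at least $c\rho(\underline\delta)$. Finally $|\nabla R|\le C\underline\delta^{1/4}\rho(\underline\delta)$, because $\alpha\ge\frac14$. This proves \eqref{F}.

By \eqref{F}, $\nabla F^*$ is an injective proper local diffeomorphism, so it maps $K$ onto $\X$. Let $D$ be its inverse. Then $D$ is smooth and bounded, and $\A=(\nabla^2F^*)^{-1}$ is symmetric and satisfies \eqref{A3}. For $T'\in\X$ put $\lambda=\max\{1,|T'|\}$ and $t=\underline\delta(D(T'))$. By \eqref{F}, $\rho(t)\le C\lambda$. So \eqref{rhoh} gives
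\[
\A(T')\ge\frac{ct}{\rho(t)}\ge\frac{ct}\lambda\ge ch(\lambda)\ge ch(|T'|).
\]
Replacing $D$ by $L(D-D(0))$ with $L$ large gives \eqref{A2}, and then \eqref{A1} by \eqref{far}. The corresponding change $u\mapsto L(u-D(0)x)$ preserves (D2) and, when $f=g=0$, both concepts of solution. We may therefore finish the proof with the unnormalized $D$.

\subsection{The data and the proof of Theorem \ref{T3}}
Let
\[
\Omega=\{x\in\W:|s-1|<r_2,\ |y-\gamma(1)|<r_3\},\qquad\Gamma_D=\partial\Omega\cap\W,\qquad\Gamma_N=\partial\Omega\setminus\overline{\Gamma_D},
\]
and let $f=0$, $g=0$. The domain is convex, and $\Gamma_N=\emptyset$ if $\kappa=2$. We choose $r_2\ll r_3$ so small that all of the above holds near $\overline\Omega$, and that $|\gamma(s)-\gamma(1)|<r_3/2$ on $J=[1-r_2,1+r_2]$.

Let $b(s)=\nu(s,\gamma(s))e_s\ne0$, and let $\Pi(s)$ be the orthogonal projection onto $b(s)^\perp$. In each of the four cases the direction of $b$ is not constant on $J$, so $\int_J\Pi\,ds$ is invertible. Define
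\[
\varphi_0(s)=\int_{1-r_2}^s(b-\Pi\xi_0)\,ds',\qquad\xi_0=\Big(\int_J\Pi\,ds\Big)^{-1}\int_Jb\,ds .
\]
Then $\varphi_0$ vanishes at both ends of $J$, and $b\cdot\varphi_0'=|b|^2$. Let $\varphi$ be $\varphi_0(s)$ times a cut-off in $y$ that equals $1$ for $|y-\gamma(1)|\le r_3/2$ and vanishes for $|y-\gamma(1)|\ge r_3$. Then $\varphi\in\V$, $z(\E\varphi)=0$ near $\Sigma$, and $\nu\cdot\E\varphi=|b|^2>0$ on $\Sigma$.

Put $u_0=u-t\varphi$ with $t>0$ small. Near $\Sigma\cap\overline\Omega$ we have $z(\E u_0)=0$ and, by \eqref{del},
\[
\delta(\E u_0)=\vartheta+t\,\nu\cdot\E\varphi+O(t^2)>0 .
\]
On the rest of $\overline\Omega$, the field $E$ stays in a compact subset of $K$. So (D2) holds, and $(u,T)$ is admissible.

We show next that $(u,T)$ is the variational solution. Extend $w\in\V$ by zero, and let $w_\epsilon(x)$ be the average of $w(x+\epsilon\,\cdot)$ against a smooth probability density with compact support in $\W$. Since $w=0$ on $\Gamma_D$ and $\overline\W+\W\subset\W$, we have $\E w_\epsilon=(\E w)_\epsilon$ on $\overline\W$. By \eqref{eq} and dominated convergence,
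\begin{equation}\label{last}
\int_\Omega T\cdot\E w\,dx=-\lim_{\epsilon\to0}\int\nu\cdot(\E w)_\epsilon\,d\mu .
\end{equation}
Let $w=u-v$ with $(v,\tilde T)$ admissible. Then $E-\E w\in\overline K$ a.e.\ in $\W$ near $\overline\Omega$, and the same is true of its averages. By \eqref{del} and the concavity of $\delta$,
\[
\nu(x)\cdot(E(x)-B)\ge\delta(B)\ge0\qquad\text{for }x\in\Sigma,\ B\in\overline K .
\]
As $E$ is smooth, $\nu\cdot(\E w)_\epsilon\ge-C\epsilon$ on $\Sigma$. So \eqref{last} gives \eqref{VI}.

By Section \ref{Suni}, any weak solution must equal $(u,T)$. But \eqref{last} with $w=\varphi$ gives
\[
\int_\Omega T\cdot\E\varphi\,dx=-\int_J|b|^2s^n\,ds<0=\F(\varphi).
\]
Hence there is no weak solution. If $\kappa=1$, then $\Sigma\cap\Omega=\emptyset$, so $\diver T=0$ in $\Omega$ by \eqref{eq}. \qed

\appendix
\section{Tools}

\begin{Lemma}\label{Lco}
If \eqref{A1}--\eqref{A3} hold, then $(1+|T|+|T'|)\,|D(T)-D(T')|^2\le CM(T,T')$ for all $T,T'\in\X$.
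\end{Lemma}

\begin{proof}
Splitting $\A$ into its symmetric and antisymmetric parts, we get from \eqref{A2} and \eqref{A3}
\begin{equation}\label{co}
|\A(T)B|^2+|\A(T)^TB|^2\le\frac C{1+|T|}\,\A(T)B\cdot B,\qquad|\A(T)|\le\frac C{1+|T|}.
\end{equation}
Assume $|T'|\le|T|$, put $L=1+|T|$, and let $0<\theta\le1/(2C_2)$. Solve the ordinary differential equation
\[
\dot W=-W-\theta LP,\qquad P=D(T'+W)-D(T'),\qquad W(0)=T-T' .
\]
Since $W\cdot P\ge0$, $|W|$ is nonincreasing, and so $|\dot W|\le3L$. For $0\le t\le\frac16$ we therefore have $1+|T'+W|\ge L/2$. Evaluate $\A$ at $T'+W$. If $\theta$ is small in terms of the constant in \eqref{co}, Young's inequality gives
\[
-\frac d{dt}(W\cdot P)=W\cdot P+\theta L|P|^2+\A W\cdot W+\theta L\,\A^TW\cdot P\ge\tfrac12\big(\theta L|P|^2+\A W\cdot W\big).
\]
Also $\dot P=-\A W-\theta L\A P$, so \eqref{co} gives $L|\dot P|^2\le C(\A W\cdot W+L|P|^2)$. Integrating, we obtain
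\[
M(T,T')=(W\cdot P)(0)\ge cL\int_0^{1/6}\big(|P|^2+|\dot P|^2\big)\,dt\ge cL|P(0)|^2 .\qedhere
\]
\end{proof}

The following estimate is well known.

\begin{Lemma}\label{Llog}
Let $\mathcal C\subset\R^d$ be bounded, open and convex, with $0\in\overline{\mathcal C}$. If $v$ and $\varepsilon(v)$ are bounded on $\mathcal C$, then for $0<t\le\frac12$ the oscillation of $v$ on $t\overline{\mathcal C}$ is at most $C(\mathcal C)(\|v\|_\infty+\|\varepsilon(v)\|_\infty)\,t\log(1/t)$.
\end{Lemma}

\begin{proof}
Let both norms be at most $1$. By the inequalities of Korn and Morrey and by scaling, there are affine maps $a_i\in\ker\varepsilon$ with $|v-a_i|\le C2^{-i}$ on $2^{-i}\overline{\mathcal C}$. These sets are nested, so $|\nabla a_{i+1}-\nabla a_i|\le C$. Also $|\nabla a_0|\le C$. Hence $|\nabla a_i|\le C(1+i)$, and the claim follows.
\end{proof}

\end{document}
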